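\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{thmIN}{Theorem A}
\newtheorem{lem}{Lemma}[section]

\title{Containment in a Homothet: A Proof from One Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov and Nasz\'odi proved that a convex body $Q\subset\R^d$ with $Q\subset-\la Q$ lies in a controlled homothet of the convex hull of $2d+1$ of its extreme points, and in a larger homothet of the convex hull of $2d$ of them. So far, the two assertions have needed two different constructions. We derive both from a single linear identity. The argument uses $2d$ points and gives the ratio $(\la+1)d+1$, which is smaller than the ratio obtained earlier with $2d+1$ points. An example shows that it is optimal up to a factor of about two.
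\end{abstract}

\maketitle

\section{Introduction}

Quantitative Helly-type theorems go back to B\'ar\'any, Katchalski and Pach \cite{BKP}. They showed that \emph{if a finite family of convex sets in $\R^d$ intersects in a convex body $K$, then some $2d$ or fewer of the sets have an intersection of volume at most $v(d)\vol_d K$}, where $v(d)$ depends on the dimension alone. They proved the same for the diameter, with a factor $\delta(d)$, and conjectured that $v(d)\le d^{cd}$ and $\delta(d)\le c\sqrt d$.

The conjecture on volume was proved by Nasz\'odi \cite{Nas}, whose estimate Brazitikos \cite{Bra17} lowered to $(cd)^{3d/2}$. For the diameter, Brazitikos \cite{Bra18} obtained the bound $cd^{11/2}$, Ivanov and Nasz\'odi \cite{IN22} obtained $(2d)^3$, and Almendra-Hern\'andez, Ambrus and Kendall \cite{AAK} obtained $d^2+2d$ (stated there as $2d^2$).

Write $[n]=\{1,\dots,n\}$ and, given sets $K_1,\dots,K_n$ and $\mu\subset[n]$, put $K_\mu=\bigcap_{i\in\mu}K_i$. A \emph{convex body} is a compact convex set with non-empty interior. The proof in this note leads to the following form of \cite[Theorem~1]{IN22}.

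\begin{thm}\label{thm:voldiam}
Let $K_1,\dots,K_n\subset\R^d$ be closed convex sets whose intersection $K$ is a convex body. Then some $\mu\subset[n]$ with $|\mu|\le 2d$ satisfies
\[
\vol_d K_\mu\le(d^2+d+1)^d\vol_d K
\quad\text{and}\quad
\diam K_\mu\le(d^2+d+1)\diam K .
\]
\end{thm}

The volume bound is weaker than that of \cite{Bra17}, and the gain for the diameter is slight. Our real subject is the result behind such bounds, the main theorem of Ivanov and Nasz\'odi.

\begin{thmIN}[{\cite[Theorem~2]{IN22}}]
Suppose that a convex body $Q\subset\R^d$ satisfies $Q\subset-\la Q$, where $\la>0$. Then there are sets $Q'$ and $Q''$ of extreme points of $Q$ such that
\begin{enumerate}
\item $|Q'|\le 2d+1$ and $Q\subset-(\la+1)(d+1)\conv Q'$;
\item $|Q''|\le 2d$ and $Q\subset-(\la+1)(2d^2+2d+1)\conv Q''$.
\end{enumerate}
\end{thmIN}

In \cite{IN22}, assertion (1) comes from a largest simplex inscribed in $Q$, and assertion (2) from a further construction that discards one of its vertices. A simpler proof of (2), written for polytopes, was found in \cite{AAK} and shortened in \cite{IN24}. It takes a largest simplex with a vertex at the origin, encloses $Q$ in a parallelotope and the parallelotope in another simplex, and arrives at the ratio $(\la+2)d$. This ratio exceeds $(\la+1)(d+1)$ whenever $\la<d-1$, so assertion (1) still needed its own proof. We prove both assertions at once, in a stronger form.

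\begin{thm}\label{thm:main}
Let $X\subset\R^d$, and suppose that $Q=\conv X$ is a convex body with $Q\subset-\la Q$, where $\la>0$. Then there is $Y\subset X$ with $|Y|\le 2d$ such that
\[
Q\cup(-Q)\subset\bigl((\la+1)d+1\bigr)\conv Y .
\]
\end{thm}

A convex body is the convex hull of its extreme points, so we may take these for $X$. Then Theorem~A holds with $Q'=Q''=Y$, because $\conv Y$ contains the origin and $(\la+1)d+1$ is smaller than both ratios there.

The rule by which we select $Y$ is that of \cite{AAK}. It combines Auerbach's classical choice of a basis of maximal determinant with the use of Carath\'eodory's theorem in \cite{IN22}. The rest of the proof is the identity \eqref{eq:identity}, read twice. The first reading is a coordinate version of the chain of inclusions in \cite{AAK} (see also \cite[Section~2]{Iva}), except that we keep the sum of the coordinates instead of bounding it by $d$. The second reading is the new step. It shows that whatever this sum costs is saved in the coefficient of the point to which Carath\'eodory's theorem is applied. Thus no new idea is claimed for assertion (2) alone. The simplification is that the whole construction for assertion (1) disappears, together with its extra point.

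Polarity turns Theorem~\ref{thm:main} into the following strengthening of \cite[Theorem~3]{IN22}, from which Theorem~\ref{thm:voldiam} is obtained by comparing volumes and diameters.

\begin{thm}\label{thm:helly}
Let $K_1,\dots,K_n$ and $K$ be as in Theorem~\ref{thm:voldiam}. There are an interior point $z$ of $K$ and $\la\in[1,d]$ with $K-z\subset-\la(K-z)$. For any such $z$ and $\la$, some $\mu\subset[n]$ with $|\mu|\le2d$ satisfies, for both signs,
\[
K_\mu-z\subset\pm\bigl((\la+1)d+1\bigr)(K-z).
\]
\end{thm}

Finally, we show that the product $\la d$ in Theorem~\ref{thm:main} cannot be avoided. This is not used in the other proofs.

\begin{thm}\label{thm:lower}
For all $d\ge3$ and $\la\ge2$ there is a $d$-dimensional polytope $Q\subset\R^d$ with $Q\subset-\la Q$ and the following property. If $Y$ consists of at most $2d$ vertices of $Q$ and $Q\subset-C\conv Y$ with $C>0$, then $C\ge\frac12(\la+1)d-1$.
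\end{thm}

\section{Proof of Theorem~\ref{thm:main}}

Comparing volumes gives $\la\ge1$. The origin is interior to $Q$, since it lies between any interior point $x$ and the point $-x/\la\in Q$. Hence the symmetric set $D=Q\cup(-Q)$ is contained in $\la Q$.

Choose $v_1,\dots,v_d\in Q$ maximizing $|\det(v_1,\dots,v_d)|$. This function is convex in each argument, so we may replace the $v_i$, one at a time, by points of $X$. They form a basis, and we write $x=\sum_i x_iv_i$ for $x\in\R^d$. Substituting $x$ for $v_i$ multiplies the determinant by $x_i$, so $|x_i|\le1$ for all $x\in D$.

Take the boundary point $y$ of $Q$ and the number $t>0$ for which $ty=-(v_1+\dots+v_d)$. By Carath\'eodory's theorem in a hyperplane supporting $Q$ at $y$, the point $y$ is a convex combination of at most $d$ points of $X$. Let $Y$ consist of these points and $v_1,\dots,v_d$. Then $\conv Y$ contains $y$ and all the $v_i$, and therefore the origin. For every $x\in D$ we have
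\begin{equation}\label{eq:identity}
x=ty+\sum_{i=1}^d(1+x_i)v_i ,
\end{equation}
with non-negative coefficients. Let $m$ be the maximum of $x_1+\dots+x_d$ over $D$. Since $v_1\in D$, we have $m\ge1$. Adding up the coefficients in \eqref{eq:identity} gives
\[
D\subset(t+d+m)\conv Y .
\]

Now take $x\in D$ with $x_1+\dots+x_d=-m$, and solve \eqref{eq:identity} for $ty$. As $x$ and all the $-v_i$ lie in the convex set $\la Q$,
\[
ty=x+\sum_{i=1}^d(1+x_i)(-v_i)\in(1+d-m)\la Q .
\]
But $y$ is on the boundary of $Q$, so $t\le\la(1+d-m)$. Therefore
\[
t+d+m\le(\la+1)d+1-(\la-1)(m-1)\le(\la+1)d+1,
\]
and the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:helly}}

The deduction follows \cite{IN22}. The center is supplied by a classical fact, which we include with its standard proof.

\begin{lem}\label{lem:center}
Every convex body $K\subset\R^d$ has an interior point $z$ with $K-z\subset-d(K-z)$.
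\end{lem}

\begin{proof}
Let $p_0,\dots,p_d$ be the vertices of a simplex of largest volume in $K$, and let $z$ be its centroid. Translate so that $z=0$. The barycentric coordinates $a_0,\dots,a_d$ of a point $x\in K$ satisfy $|a_i|\le1$, because substituting $x$ for $p_i$ multiplies the volume by $|a_i|$. Hence $-x=\sum_{i=0}^d(1-a_i)p_i\in dK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Lemma~\ref{lem:center} gives the first claim. For the second, assume $z=0$ and put $C=(\la+1)d+1$. Denote the polar of a set $A$ by $A^\circ=\{p:\langle p,x\rangle\le1\text{ for all }x\in A\}$. We use that $A^{\circ\circ}=A$ when $A$ is closed, convex and contains the origin.

Each $K_i$ contains a neighborhood of the origin, so $X=K_1^\circ\cup\dots\cup K_n^\circ$ and $Q=\conv X$ are compact and contain the origin. Moreover, $Q^\circ=\bigcap_iK_i^{\circ\circ}=K$. Thus $Q=K^\circ$ is a convex body, and $K\subset-\la K$ gives $Q\subset-\la Q$.

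Take $Y\subset X$ from Theorem~\ref{thm:main}. For each $p\in Y$ pick an index $i$ with $p\in K_i^\circ$, and let $\mu$ be the set of these indices. Then $|\mu|\le2d$ and
\[
K_\mu\subset(\conv Y)^\circ\subset(\pm C^{-1}Q)^\circ=\pm CK. \qedhere
\]
\end{proof}

\section{Lower bound for the ratio}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $u_2,\dots,u_d$ be a basis of $\R^{d-1}$, and put $u_1=-(u_2+\dots+u_d)$. Any $d-1$ of the $u_i$ form a basis. As $d\ge3$, the $2d$ vectors $\pm u_i$ are distinct. Let $Q\subset\R^{d-1}\times\R$ be the convex hull of the $2d+1$ points
\[
a=(0,-2)\qquad\text{and}\qquad(\pm u_i,\la-1),\quad i\in[d].
\]
For $b=\pm u_i$ we have
\[
-(b,\la-1)=(-b,\la-1)+(\la-1)a\in\la Q .
\]
Also $-a\in\la Q$, because $Q$ contains the segment from $a$ to $(0,\la-1)$ and $2\le\la(\la-1)$. Hence $Q\subset-\la Q$.

Suppose that $-Q\subset C\conv Y$, where $Y$ consists of at most $2d$ vertices of $Q$. Then $Y$ omits one of the listed points. It cannot omit $a$, since the other points lie in a hyperplane. By symmetry, we may assume that it omits $(u_1,\la-1)$. Let $f$ be the linear functional on $\R^{d-1}$ with $f(u_2)=\dots=f(u_d)=-1$. Then $f(u_1)=d-1$, and $f\le1$ at all the other vectors $\pm u_i$. So the linear functional
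\[
F(b,r)=\tfrac12\bigl((\la+1)f(b)-r\bigr)
\]
is at most $1$ on $Y$, and hence at most $C$ on $-Q$. Evaluating it at $(u_1,1-\la)\in-Q$ gives $C\ge\frac12(\la+1)d-1$.
\end{proof}

\end{document}
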